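\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}

\title{Spectral tails and extreme eigenvalues of\\ sparse random matrices with light-tailed weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(n,d/n)$, with $d$ fixed and with i.i.d.\ edge weights $w$ that are Gaussian or have lighter tails. We show that at every large level $\lambda$ the number of eigenvalues above $\lambda$ is asymptotically the number of rows whose squared norm exceeds $\lambda^2-d\,\E w^2$. This gives the tail of the limiting spectral measure up to a factor $1+o(1)$. For unweighted graphs it confirms the peak structure predicted by the single defect approximation. For weights with a regular density we also prove that the largest eigenvalues converge to a Poisson process, that the largest one has Gumbel fluctuations, and that the corresponding eigenvectors are localized on stars. The proofs rest on the way in which a light-tailed compound Poisson variable attains a large value, namely by many jumps of a size fixed by a nonlinear equation.
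\end{abstract}

\section{Introduction}

Recall that the \textbf{sparse random matrix with mean degree $d>0$ and weight $w$} is the real symmetric $n\times n$ matrix $H$ with entries $H_{xy}=A_{xy}w_{xy}$. Here $A$ is the adjacency matrix of $G(n,d/n)$, and the $w_{xy}$, $x<y$, are independent copies of $w$, independent of $A$. For fixed $d$, the expected empirical distribution of the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ converges weakly to a probability measure $\mu$ with unbounded support \cite{KSV}.

This article determines the tails of $\mu$, the fluctuations of the largest eigenvalues, and the shape of their eigenvectors. All three are governed by the compound Poisson variable
\[
Q=W_1+\dots+W_P,
\]
where $P$ is Poisson with mean $d$ and the $W_i$ are independent copies of $W=w^2$. Put $m=\E Q=d\,\E W$ and $\Lambda(\theta)=d(\E e^{\theta W}-1)$. For $L>m$ define $\theta=\theta(L)$, $I=I(L)$ and $\sigma=\sigma(L)$ by
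\begin{equation}\label{e:saddle}
\Lambda'(\theta)=L,\qquad I=\theta L-\Lambda(\theta),\qquad \sigma^2=\Lambda''(\theta).
\end{equation}
Let $L_n$ be the unique solution of the nonlinear equation
\begin{equation}\label{e:Ln}
I(L)+\ln\big(\sqrt{2\pi}\,\theta(L)\sigma(L)\big)=\ln n,
\end{equation}
whose left-hand side increases from $-\infty$ to $\infty$, and put $\theta_n=\theta(L_n)$. We first state the results in a model case.

\begin{theorem}\label{t:intro}
Let $w$ have a density proportional to $\exp(-|t|^\alpha/\alpha)$ with $\alpha\ge2$. Fix $d>0$ and $j\ge 1$.
\begin{enumerate}
\item \textbf{Sharp tail of the spectral measure:} As $\lambda\to\infty$, with $L=\lambda^2-m$,
\[
\mu((\lambda,\infty))\sim\P(Q>L)\sim\frac{e^{-I}}{\sqrt{2\pi}\,\theta\sigma}.
\]
\item \textbf{Poisson statistics at the edge:} The variables $\theta_n(\lambda_i^2-m-L_n)$, $i\le j$, converge jointly in law to the $j$ largest points of a Poisson process with intensity $e^{-u}du$. In particular the limit for $i=1$ is the Gumbel law.
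\item \textbf{Localization:} Let $h$ be the row of $H$ with the $j$-th largest Euclidean norm and let $x$ be its index. With probability tending to one, a suitably signed unit eigenvector $\psi_j$ for $\lambda_j$ satisfies
\[
\Big\|\psi_j-\tfrac1{\sqrt2}\big(e_x+h/\|h\|\big)\Big\|=O(L_n^{-1/2}).
\]
\item \textbf{Shape of the star:} In probability,
\[
\deg(x)\sim\Big(1-\frac2\alpha\Big)\frac{\ln n}{\ln\ln n}\quad(\alpha>2),\qquad
\deg(x)\sim d^{2/3}(2\ln n)^{1/3}\quad(\alpha=2).
\]
The empirical law of $2\deg(x)\psi_j(y)^2$ over the neighbours $y$ of $x$ converges to $\delta_1$ if $\alpha>2$, and to the $\chi^2_1$ law if $\alpha=2$.
\end{enumerate}
\end{theorem}

Item 1 follows from Theorem~\ref{t:tail} below. Items 2--4 follow from Theorem~\ref{t:edge} together with Lemmas~\ref{l:theta} and~\ref{l:suff}. Some comments are in order.

\begin{enumerate}
\item[a.] For standard Gaussian weights everything is explicit. By \eqref{e:gauss} below,
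\[
\mu((\lambda,\infty))\sim\sqrt{\tfrac{2}{3\pi}}\;d^{1/3}e^{-d/2}\,\lambda^{-5/3}
\exp\Big(-\tfrac12\lambda^2+\tfrac32(d\lambda)^{2/3}\Big),
\]
and $\P(\lambda_1^2\le a_n+2u)\to\exp(-e^{-u})$ for
\[
a_n=2\ln n+3d^{2/3}(2\ln n)^{1/3}-\tfrac53\ln(2\ln n)-d+\ln\frac{2d^{2/3}}{3\pi}.
\]
\item[b.] The shift $m$ comes from the second neighbours of a vertex. It changes the tail by a factor asymptotic to $e^{\theta m}$, which is unbounded for $\alpha>2$.
\item[c.] The maximal degree of the graph is asymptotic to $\ln n/\ln\ln n$. By item 4, the top eigenvector does not sit at a vertex of maximal degree.
\item[d.] For the unweighted graph we obtain, for each fixed $0<t<1$ and as the integer $k\to\infty$,
\begin{equation}\label{e:peaks}
\mu\big(\{\lambda>0:\ -t<\lambda^2-k-d\le t\}\big)\sim e^{-d}\frac{d^k}{k!}.
\end{equation}
Thus the tail of $\mu$ consists of narrow peaks at $\sqrt{k+d}$ with Poisson masses.
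\item[e.] The main results are more general. The comparison of eigenvalues with rows (Theorem~\ref{t:comp}) allows any nontrivial weight with $\P(|w|>t)\le Ce^{-t^\alpha}$ for some $\alpha>2$, without symmetry, centering or regularity. It is uniform from a large fixed level up to the edge of the spectrum. We do not treat tails heavier than Gaussian, and we prove localization only for a fixed number of extreme eigenvectors.
\end{enumerate}

\subsection{Motivation: the spectral edge at constant mean degree}

\textbf{1. Unweighted graphs.} Krivelevich and Sudakov \cite{KS} showed that $\lambda_1$ is asymptotic to the square root of the maximal degree. Benaych-Georges, Bordenave and Knowles \cite{BBK} extended this to many further eigenvalues. Alt, Ducatez and Knowles \cite{ADK} obtained Poisson statistics and localization at the edge for degrees that grow at most logarithmically, and Hiesmayr and McKenzie \cite{HM} reached constant $d$. In these works the fluctuations come from an integer-valued degree and from the size of the second neighbourhood.

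\textbf{2. Weighted graphs.} Tikhomirov and Youssef \cite{TY} related the norm of $H$ to its largest row to first order, for bounded weights and growing degree. For constant $d$, Ganguly and Nam \cite{GN} treated Gaussian weights, and Ganguly, Hiesmayr and Nam \cite{GHN} treated Weibull weights. They proved large deviation estimates and the laws of large numbers $\lambda_1^2\sim2\ln n$ for $\alpha=2$ and $\lambda_1^2\sim c_\alpha\ln n/(\ln\ln n)^{1-2/\alpha}$ for $\alpha>2$.

\textbf{3. The tails of $\mu$.} For weights $\pm1$, Rodgers and Bray \cite{RB} predicted a decay of order $(ed/\lambda^2)^{\lambda^2}$. The single defect approximation of Biroli and Monasson \cite{BM}, applied to this model by Semerjian and Cugliandolo \cite{SC}, attributes the tail to isolated vertices of high degree and predicts a sequence of peaks. These arguments are not rigorous.

\textbf{4. The missing case.} The closest results, \cite{GN,GHN}, locate $\lambda_1^2$ with an error $o(\lambda_1^2)$, whereas its fluctuations turn out to be of order at most one. To our knowledge, neither the limit law of $\lambda_1$ for Gaussian or Weibull weights nor an asymptotic equivalent of the tail of $\mu$ has been proved before.

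\subsection{The approach: rows as light-tailed compound Poisson sums}

The guiding idea is taken from the work of H\"ogele and Wetzel \cite{HW} on L\'evy bridges. A light-tailed compound Poisson process reaches a high level $L$ through about $L/g$ jumps of nearly equal size $g$, where $g$ solves a nonlinear equation. The leading cost is linear in the displacement and does not depend on the running time, which appears only at the smaller order $L/g$. The squared norm of a row of $H$ is such a sum, with $d$ in the role of time. We use this in three steps.

\textbf{I.} The total weight around $K$ vertices corresponds to the running time $Kd$, so its leading cost does not depend on $K$. Hence clusters of total weight above $(1+\eta)L$ are much rarer than single rows of weight $L$. We delete them, which by interlacing barely changes the number of eigenvalues above a given level. This replaces the usual ``with high probability'' arguments, and it works for arbitrarily large $n$ at fixed $L$.

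\textbf{II.} A tree of total weight about $L$ can have an eigenvalue near $\sqrt L$ only if it is almost a star. We therefore take a Schur complement onto the centres of the stars, and it is almost diagonal.

\textbf{III.} A heavy row consists of many small jumps, so the contribution of the second neighbours averages to the constant $m$. For Gaussian weights a single heavy edge ties with a star at leading order. The second order term $L/g\asymp L^{1/3}$ decides in favour of the star.

We quote no theorem from \cite{HW}, since its error factor $e^{o(L/g)}$ is too large for our purpose. Proposition~\ref{p:esscher} supplies the required precision. It is an Esscher approximation of a classical kind (compare \cite{EJMT}), which we prove under our hypotheses. Decompositions into stars go back to \cite{KS,BBK}, and the correction by the second neighbourhood appears for unweighted graphs in \cite{ADK,HM}.

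\subsection{Organization of the article}
Section~\ref{s:main} contains the notation, the hypotheses, the main results and sufficient conditions for Hypothesis~II. Subsection~\ref{ss:cp} proves the compound Poisson estimates. Subsections~\ref{ss:exc} and~\ref{ss:comp} prove the comparison theorem, from which Subsections~\ref{ss:tail} and~\ref{ss:edge} derive the other two theorems. The sufficient conditions are verified in Appendix~\ref{a:suff}.

\section{Object of study and main results}\label{s:main}

\subsection{The basic notation}
The constants $c,C>0$ depend only on $d$ and the law of $w$, and may change from line to line. Distances refer to the graph $A$. We write $B_R(x)$ for the subgraph induced by the ball of radius $R$, and $\partial x$ for the set of neighbours of $x$. Put
\[
W_{xy}=H_{xy}^2,\qquad Q_x=\sum_yW_{xy},\qquad W_x^*=\max_yW_{xy},
\]
\[
\cN(\lambda)=\#\{i:\lambda_i>\lambda\},\qquad X(t)=\#\{x:Q_x>t\}.
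\]
For a set $U$ of vertices, $S(U)$ is the sum of $W_{xy}$ over the unordered pairs $\{x,y\}$ that meet $U$.

Let $M(\theta)=\E e^{\theta W}$ and $\nu_\theta(ds)=M(\theta)^{-1}e^{\theta s}\,\P(W\in ds)$. For $\theta=\theta(L)$, let $g_i$ be the $i$-th moment of $\nu_\theta$, and let $g=g_1$. Under the tilted law $d\P_\theta=e^{\theta Q-\Lambda(\theta)}d\P$, the variable $Q$ is compound Poisson with jump law $\nu_\theta$ and mean number of jumps
\[
k_L=dM(\theta)=L/g .
\]
The last identity plays the role of the functional equation for the jump size in \cite{HW}.

\subsection{The hypotheses and the main results}

\subsubsection{The hypotheses on the weight}
\textbf{Hypothesis I.} One of the following holds.
\begin{enumerate}
\item[I.a] $\P(w\ne0)>0$, and $\P(|w|>t)\le Ce^{-t^\alpha}$ for some $\alpha>2$ and all $t>0$.
\item[I.b] $w$ is standard Gaussian.
\end{enumerate}
\textbf{Hypothesis II.} Either I.b holds, or for all large $\theta$ the measure $\nu_\theta$ dominates a measure of mass $1/2$ whose Lebesgue density is at most $M(\theta)^{1/3}$.

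\begin{lemma}[Key properties of the tilt]\label{l:theta}
Under Hypothesis I there is $c_0\in(0,1/7]$ such that the following holds for large $L$.
\begin{enumerate}
\item[(i)] $\frac14\le\theta\le C\ln L$, $k_L\le CL$, $\Lambda(\theta)=o(I)$ and $I\sim\theta L$.
\item[(ii)] $\E[e^{\theta W};W>L^{1-c_0}]\le\exp(-L^{c_0})$.
\item[(iii)] Under I.a, $\P(W>L^{1-c_0})\le e^{-2I}$, and $c\le g_i\le(\ln L)^C$ for $i=1,2,3$.
\item[(iv)] Under I.b, $\nu_\theta$ is the law of $g\chi_1^2$, and
\begin{equation}\label{e:gauss}
g=\frac1{1-2\theta}=\Big(\frac Ld\Big)^{2/3},\qquad I=\frac L2-\frac32d^{2/3}L^{1/3}+d,\qquad\sigma^2=3d^{-2/3}L^{5/3}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{prop}[Compound Poisson tail]\label{p:esscher}
Under Hypotheses I and II, as $L\to\infty$ and uniformly for bounded $u$,
\[
\P(Q>L+u/\theta)\sim e^{-u}\,\frac{e^{-I}}{\sqrt{2\pi}\,\theta\sigma}.
\]
\end{prop}

\subsubsection{First main result: eigenvalues and rows (Theorem~\ref{t:comp})}
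\begin{theorem}\label{t:comp}
Assume Hypothesis I. There are $\gamma,L_0>0$ with the following property. For all $L\ge L_0$ and $n\ge e^{I(L)}$ there is a random variable $Z\ge0$ with $\E Z\le n\exp(-I(L)-\gamma\ln^2L)$ such that
\[
X(L+L^{-\gamma})-Z\;\le\;\cN\big(\sqrt{L+m}\big)\;\le\;X(L-L^{-\gamma})+Z .
\]
\end{theorem}
Replacing $w$ by $-w$ gives the analogues of this theorem and the next two for the lower end of the spectrum.

\subsubsection{Second main result: the tail of the spectrum (Theorem~\ref{t:tail})}
\begin{theorem}\label{t:tail}
Assume Hypothesis I, and let $\lambda=\sqrt{L+m}$.
\begin{enumerate}
\item[(i)] For $L\ge L_0$, with $r_L=\exp(-I(L)-\gamma\ln^2L)$,
\[
\P(Q>L+L^{-\gamma})-r_L\le\mu((\lambda,\infty))\le\P(Q>L-L^{-\gamma})+r_L .
\]
If $|w|=1$, then \eqref{e:peaks} holds.
\item[(ii)] If Hypothesis II holds as well, then as $L\to\infty$, uniformly in $n\ge e^{I(L)}$,
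\[
n^{-1}\E\,\cN(\lambda)\sim\mu((\lambda,\infty))\sim\P(Q>L).
\]
\end{enumerate}
\end{theorem}

\subsubsection{Third main result: extreme eigenvalues and eigenvectors (Theorem~\ref{t:edge})}
Order the vertices so that $Q_{x_1}\ge Q_{x_2}\ge\cdots$, and let $h_x$ be the row of $H$ with index $x$.
\begin{theorem}\label{t:edge}
Assume Hypotheses I and II. Fix $j\ge1$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] With probability tending to one, $|\lambda_j^2-Q_{x_j}-m|\le L_n^{-\gamma}$. Moreover, item 2 of Theorem~\ref{t:intro} holds.
\item[(ii)] Item 3 of Theorem~\ref{t:intro} holds.
\item[(iii)] Put $x=x_j$ and $g=g(L_n)$. In probability, $\deg(x)/k_{L_n}\to1$ and, for every bounded Lipschitz function $\phi$,
\[
\frac1{\deg(x)}\sum_{y\in\partial x}\phi\big(2\deg(x)\psi_j(y)^2\big)-\int\phi(s/g)\,\nu_{\theta_n}(ds)\to0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Sufficient conditions for Hypothesis II}
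\begin{lemma}\label{l:suff}
Each of the following conditions implies Hypotheses I.a and II.
\begin{enumerate}
\item[(i)] On some half-line $[s_0,\infty)$ the law of $W$ has a density $e^{-f}$, where $f$ is regularly varying with index $\alpha/2>1$.
\item[(ii)] The support of $W$ has a finite maximum $s_+>0$, and the law of $W$ has a bounded density on some interval $(s_+-t,s_+]$. In this case put $\alpha=\infty$.
\end{enumerate}
In both cases $s/g\to1$ in $\nu_\theta$-probability, and $k_{L_n}\sim(1-2/\alpha)\ln n/\ln\ln n$.
\end{lemma}

\section{Proofs of the main results}

\subsection{Compound Poisson estimates (Lemma~\ref{l:theta} and Proposition~\ref{p:esscher})}\label{ss:cp}

\textbf{Proof of Lemma~\ref{l:theta}:} Under I.b we have $M(\theta)=(1-2\theta)^{-1/2}$, which gives (iv) and (i). Item (ii) holds with $c_0=1/7$, because $\P(\chi_1^2>s)\le e^{-s/2}$ and $\frac67-\frac23>\frac17$.

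Under I.a we have $\theta\to\infty$ and $g\ge\E W>0$. Hence $k_L\le CL$, and Jensen's inequality $M(\theta)\ge e^{\theta\E W}$ gives $\theta\le C\ln L$. Since $\Lambda(\theta)\le k_L=o(\theta L)$, item (i) follows. Choose $c_0$ with $(1-c_0)\alpha/2>1$. We have $\E\exp(W^{\alpha/2}/2)<\infty$, and $\theta s\le s^{\alpha/2}/4$ for $s\ge(4\theta)^{2/(\alpha-2)}$. These two facts give (ii) and (iii). \qed

\medskip
We shall use three consequences. First, $\E e^{sW_{xy}}\le e^{\Lambda(s)/n}$. Markov's inequality and Lemma~\ref{l:theta}(ii) therefore give
\begin{equation}\label{e:chernoff}
\P(Q_x>t)\le e^{-I+\theta(L-t)},\qquad
\P(Q_x>t,\ W_x^*>L^{1-c_0})\le d\,e^{-L^{c_0}}e^{-I+\theta(L-t)} .
\end{equation}
Second, with $D=L^2$ and $L$ large, the bound $\P(\deg(x)=i)\le d^i/i!$ gives
\begin{equation}\label{e:deg}
\E[1+\deg(x);\deg(x)>D]\le e^{-D}\le e^{-2I}.
\end{equation}
Third, let $n\ge e^I$. Then $\P(\deg(x)=i)/\P(P=i)=1+O(D^2/n)$ for $i\le D$. Hence, for every event $G$ defined by the list of weights at $x$,
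\begin{equation}\label{e:binom}
\P(G\text{ holds at }x)=(1+o(1))\,\P\big((W_1,\dots,W_P)\in G\big)+O(e^{-2I}).
\end{equation}
All three statements remain true if a bounded number of entries of the row is omitted.

\medskip\noindent
\textbf{Proof of Proposition~\ref{p:esscher}:} Let $\varphi(\xi)=\E_\theta e^{i\xi(Q-L)}$, so that
\[
\ln\varphi(\xi)=k_L\int(e^{i\xi s}-1-i\xi s)\,\nu_\theta(ds),\qquad\sigma^2=k_Lg_2 .
\]
By Lemma~\ref{l:theta}, $g_3g_2^{-3/2}k_L^{-1/2}\to0$. Hence $\varphi(v/\sigma)\to e^{-v^2/2}$ for each $v$. For $|\xi|\le\xi_0:=g_2/g_3$, the inequality $1-\cos u\ge u^2/2-|u|^3/6$ gives $|\varphi(\xi)|\le e^{-\sigma^2\xi^2/3}$. We claim that
\begin{equation}\label{e:minor}
|\varphi(\xi)|\le\exp(-L^{1/4})\qquad\text{for }|\xi|\ge\xi_0 .
\end{equation}
Under I.b we have $\xi_0=1/(5g)$ and $k_L=d^{2/3}L^{1/3}$. The characteristic function $(1-2i\xi g)^{-1/2}$ of $\nu_\theta$ has modulus at most $1-c$ for $|\xi|\ge\xi_0$, so \eqref{e:minor} follows.

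Under I.a, the measure from Hypothesis II gives mass at least $3/8$ to $[0,8g]$. The set of $s\in[0,8g]$ with $\operatorname{dist}(\xi s,2\pi\mathbb Z)\le\tau$ has length at most $\tau(3g+4/\xi_0)\le\tau(\ln L)^C$. It therefore has mass at most $1/8$ for some $\tau$ with $L^{-1/3}(\ln L)^{-C}\le\tau\le1$. Thus $-\ln|\varphi(\xi)|\ge k_L\tau^2/10\ge L^{1/3}(\ln L)^{-C}$, which proves \eqref{e:minor}.

Let $Y=\theta(Q-L)$ and $\varrho_L=\sqrt{2\pi}\,\theta\sigma\,\P_\theta(Y\in\cdot\,)$. Note that $\theta\sigma\to\infty$ and $\theta\sigma\le L^C$. By Fourier inversion and the bounds on $\varphi$,
\[
\int\phi\,d\varrho_L\to\int\phi(y)\,dy
\]
for every continuous integrable $\phi$ with compactly supported Fourier transform. The same bounds show that $\int\phi(y-a)\varrho_L(dy)$ is bounded uniformly in $a$ and $L$. By the usual smoothing argument \cite[Section 10.2]{Br}, the first fact implies that $\varrho_L$ converges vaguely to Lebesgue measure. The second fact, applied to the Fej\'er kernel, gives $\varrho_L([a,a+1])\le C$. Consequently
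\[
\sqrt{2\pi}\,\theta\sigma e^I\,\P(Q>L+u/\theta)=\int_{(u,\infty)}e^{-y}\varrho_L(dy)\to e^{-u}.
\]
The convergence is locally uniform by monotonicity. \qed

\subsection{Deleted and exceptional vertices}\label{ss:exc}

In this subsection and the next, Hypothesis I holds, $L$ is large and $n\ge e^I$. Under I.a put $\delta=1/8$ and $\omega=L^{1-c_0}$. Under I.b fix $\delta\in(0,1/8]$ with $(2+2d)\delta^{1/3}\le d^{2/3}$, and put $\omega=(1-\delta)L$. In both cases let
\[
\e=\frac\delta{20},\quad\eta=\frac{\e^2}4,\quad p=\max\{3,\lceil ed\rceil\},\quad
\kappa=\frac1{8p}\Big(\frac{\e^2}{16}\Big)^2,\quad K=\Big\lceil\frac4\kappa\Big\rceil,\quad R=\lceil\ln^2L\rceil .
\]
A vertex $x$ is \emph{high} if $Q_x>\kappa L$. The set $\fB$ of \emph{deleted} vertices consists of those $x$ with one of the following properties.
\begin{enumerate}
\item[(B1)] $\deg(x)>D$, or I.a holds and $W_x^*>\omega$.
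\item[(B2)] $x$ belongs to a set $U$ with $|U|\le K$ and $S(U)>(1+\eta)L$ that lies in $B_R(u)$ for some $u\in U$.
\item[(B3)] $x$ is high and $B_R(x)$ is not a tree.
\end{enumerate}
For a given $x$ and $y\in\partial x$ let $Q'_y=\sum_{u\notin\partial x\cup\{x\}}W_{yu}$, and put
\[
\beta_x=\sum_{y\in\partial x}W_{xy}Q_y',\qquad\tilde\beta_x=\frac{\beta_x}{(1-8\e)L}.
\]
Given $h_x$, the variables $Q'_y$ are independent. We call $y$ \emph{loud for $x$} if, after the removal of $x$, either $y$ or one of its neighbours has squared row norm above $L^{1/4}$. For a given edge $xy$ and $v\notin\{x,y\}$ put
\[
T_v=W_{xv}+W_{yv},\qquad T=\sum_vT_v,\qquad Q''_v=\sum_{u\notin\partial x\cup\partial y}W_{vu}.
\]
The set $\fE$ of \emph{exceptional} vertices consists of all vertices within distance $2$ of $\fB$, and of those $x\notin\fB$ with one of the following properties.
\begin{enumerate}
\item[(E1)] $W_x^*\le\omega$, $Q_x\le L-R$ and $Q_x+\tilde\beta_x\ge L$.
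\item[(E2)] $Q_x>L-R$, and in addition $W_x^*>L^{1-c_0}$, or $|\beta_x-mQ_x|>L^{1-c_0/4}$, or some $y\in\partial x$ is loud for $x$.
\item[(E3)] I.b holds, and some edge $xy$ satisfies $T\le2\delta L$ and $W_{xy}+T+\frac2L\sum_vT_vQ_v''\ge L$.
\end{enumerate}
Finally, let $\mathcal A$ be the event that every nonempty set $U$ of vertices spans fewer than $p|U|$ edges.

\begin{lemma}[Exceptions are rare]\label{l:rare}
$\P(\mathcal A^c)\le6n^{-2}$ and $\E|\fE|\le n\exp(-I-c\ln^2L)$.
\end{lemma}

\noindent\textbf{Proof:} A union bound over $s=|U|$ gives
\[
\P(\mathcal A^c)\le\sum_{s=1}^n\Big[\frac{en}s\Big(\frac{eds}{2pn}\Big)^p\Big]^s\le\sum_{s\ge1}2^{-s}\frac{s^2}{n^2}=\frac6{n^2}.
\]

\textbf{The deleted vertices.} By \eqref{e:deg} and Lemma~\ref{l:theta}(iii), property (B1) has probability $O(e^{-2I})$.

A set $U$ as in (B2) is contained in a subtree of $A$ with $i\le KR+1$ vertices. The complete graph has at most $(en)^i$ subtrees with $i$ vertices, and each contains at most $2^i$ sets $U$. Given that such a tree is present, $\E e^{\theta S(U)}\le M(\theta)^{i-1}e^{K\Lambda(\theta)}$. The expected number of sets $U$ is therefore at most
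\[
n\sum_{i\le KR+1}(2e)^ik_L^{\,i-1}\,e^{K\Lambda(\theta)-(1+\eta)\theta L}\le ne^{-(1+\eta/2)I}.
\]
Here we used $R\ln L=o(I)$ and $\Lambda(\theta)=o(I)$.

In case (B3), $x$ lies in a connected subgraph with $i\le2R+1$ vertices and $i$ edges. The same count now has no factor $n$. It gives an expected number of at most
\[
\exp\big(O(R\ln L)+\Lambda(\theta)-\kappa\theta L\big)\le e^{-\kappa I/2}\le ne^{-(1+\kappa/2)I}.
\]
Hence $\E|\fB|\le ne^{-(1+c)I}$. At most $(D+1)\sum_{y\in\fB}(1+\deg(y))$ vertices lie within distance $2$ of $\fB$. By \eqref{e:deg}, their expected number is also at most $ne^{-(1+c)I}$.

\textbf{Property (E1).} On this event $\tilde\beta_x\ge R$, so its indicator is at most
\[
\exp\big(\theta(Q_x+\tilde\beta_x-L)+\e\theta(\tilde\beta_x-R)\big).
\]
Condition on a row $h_x$ with $W^*_x\le\omega$ and $Q_x\le L$. The coefficient of $Q_y'$ in the exponent is
\[
s_y=\frac{(1+\e)\theta W_{xy}}{(1-8\e)L}\le\Big(1+\frac\delta2\Big)\frac{\theta W_{xy}}L .
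\]
It is $o(1)$ under I.a, and at most $\frac12(1-\frac\delta2)$ under I.b. In both cases $\Lambda(s_y)\le Cs_y$, and $\sum_ys_y\le2\theta$. Integrating first over the $Q'_y$ and then over $h_x$, we bound the probability of (E1) by $\exp(-I-\e\theta R+C\theta)\le\exp(-I-c\ln^2L)$.

\textbf{Property (E2).} By \eqref{e:chernoff}, $\P(Q_x>L-R)\le\exp(-I+C\ln^3L)$, and the alternative $W_x^*>L^{1-c_0}$ gains a further factor $de^{-L^{c_0}}$. Since $x\notin\fB$, it remains to condition on a row with $W_x^*\le L^{1-c_0}$, $\deg(x)\le D$ and $Q_x\le2L$.

Put $m'=m(n-1-\deg(x))/n$, so that $(m-m')Q_x=o(1)$. For $s=\pm L^{c_0/2}$ we have $|sW_{xy}/L|=o(1)$. Hence
\[
\ln\E\big[e^{s(\beta_x-m'Q_x)/L}\,\big|\,h_x\big]\le Cs^2\sum_y\frac{W_{xy}^2}{L^2}\le C .
\]
The second alternative thus has conditional probability at most $C\exp(-L^{c_0/4})$. Being loud for $x$ is independent of $h_x$. By the exponential moment of order $1/4$, it has probability at most $C\exp(-L^{1/4}/4)$ for each $y$, and there are at most $D$ neighbours. Altogether (E2) has probability at most $\exp(-I-L^c)$.

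\textbf{Property (E3).} Condition on the presence of the edge $xy$. We integrate first over $W_{xy}$, using $\P(W\ge s)\le e^{-s/2}$. We then integrate over the $Q''_v$, whose coefficients $T_v/L$ sum to at most $1/4$. This bounds the conditional probability by
\[
Ce^{-L/2}\,\E[e^{T/2};T\le2\delta L].
\]
With $\theta_1=\frac12-(\delta L)^{-2/3}$, the last expectation is at most
\[
\exp\big(2(\delta L)^{1/3}+2\Lambda(\theta_1)\big)\le\exp\big((2+2d)(\delta L)^{1/3}\big)\le\exp(d^{2/3}L^{1/3}).
\]
Summing over $y$ and using \eqref{e:gauss}, we find that (E3) has probability at most $C\exp(-I-\frac12d^{2/3}L^{1/3})$. \qed

\subsection{Proof of the comparison of eigenvalues and rows (Theorem~\ref{t:comp})}\label{ss:comp}

\begin{lemma}[Two norm bounds]\label{l:norm}
Let $G$ be a real symmetric matrix with zero diagonal whose largest squared row norm is $q$.
\begin{enumerate}
\item[(i)] If the graph of $G$ has an orientation with in-degrees at most $r$, then $\|G\|^2\le4rq$.
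\item[(ii)] If the graph of $G$ is a tree and $S=\sum_{x<y}G_{xy}^2$, then $\|G\|^4\le q(2S-q)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} (i) Write $G=G_1+G_1^\top$, where each column of $G_1$ has at most $r$ nonzero entries. The Cauchy--Schwarz inequality in each row gives $\|G_1\|^2\le rq$.

(ii) Let $q_y$ be the squared norm of row $y$, and root the tree at a vertex with $q_y=q$. For every other vertex $y$, let $a_y$ be the squared weight of the edge to its parent. Then $\sum_y(q_y-a_y)=S-q$, the sum being over the non-root vertices. The spectrum of a tree is symmetric, so
\[
\|G\|^4\le\tfrac12\operatorname{tr}G^4=q^2+\sum_y(q_y^2-a_y^2)\le q^2+2q(S-q).\qquad\qed
\]

From now on we work on the event $\mathcal A$. Let $\mathcal V=\{x\notin\fB:Q_x>(1-\e)L\}$. Choose a maximal subset $\cC\subset\mathcal V$ whose points have mutual distances greater than $R$. The restriction $H^\circ$ of $H$ to the complement of $\fB$ has the block form
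\[
H^\circ=\begin{pmatrix}0&B^\top\\B&J\end{pmatrix},
\]
where the first block is indexed by $\cC$. The columns $b_x$ of $B$ have disjoint supports, so $\|B\|^2\le2L$ by (B2).

Let $x\in\cC$. By (B3), $B_R(x)$ is a tree. By (B2), applied to $U=\{x,y\}$,
\begin{equation}\label{e:isol}
Q_y-W_{xy}\le(1+\eta)L-Q_x\le2\e L\qquad\text{for }y\in B_R(x)\setminus(\fB\cup\{x\}).
\end{equation}
Let $J_x$ be the restriction of $J$ to this set of vertices $y$. Its graph is a forest in which distinct neighbours of $x$ lie in distinct components. Lemma~\ref{l:norm}(i) with $r=1$ gives $\|J_x\|^2\le8\e L$.

\medskip\noindent
\textbf{Claim 1:} $\|J\|\le(1-\e^2/16)\sqrt L$.

\medskip\noindent
\textbf{Proof of Claim 1:} By maximality of $\cC$ and \eqref{e:isol}, all squared row norms of $J$ are at most $(1-\e)L$. Write $J=J'+J''$, where $J'$ consists of the edges that meet a high vertex. On $\mathcal A$, every subgraph has a vertex of degree less than $2p$. Removing such vertices one by one yields an orientation with in-degrees at most $2p$. Hence $\|J''\|\le\sqrt{8p\kappa L}=\e^2\sqrt L/16$.

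Consider a component of $J'$. Its high vertices are linked by steps of length at most $2$. If there were $K$ of them, we could choose a set $U$ of $K$ high vertices within distance $2K\le R$ of one of them. Then $S(U)>K\kappa L/2\ge2L$, contrary to (B2). So the component has fewer than $K$ high vertices and lies in the ball of radius $R$ around one of them. By (B2) and (B3) it is a tree with total squared weight at most $(1+\eta)L$. The function $q(2S-q)$ increases in both variables for $q\le S$, so Lemma~\ref{l:norm}(ii) gives
\[
\|J'\|^4\le(1-\e)(1+\e+2\eta)L^2\le(1-\e^2/2)L^2 .
\]
Thus $\|J'\|\le(1-\e^2/8)\sqrt L$, and the claim follows. \qed

\medskip
For $\lambda>0$ with $z=\lambda^2\in[L,2L]$ define
\[
F(z)=z-\lambda B^\top(\lambda-J)^{-1}B,\qquad\Phi_x(z)=\lambda\,b_x^\top(\lambda-J_x)^{-1}b_x\quad(x\in\cC).
\]
Then $F(z)/\lambda$ is the Schur complement of $\lambda-J$ in $\lambda-H^\circ$. By Claim 1, $\lambda-J$ is positive definite. Hence the number of eigenvalues of $H^\circ$ above $\lambda$ equals the number of negative eigenvalues of $F(z)$.

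\medskip\noindent
\textbf{Claim 2:} $\big\|F(z)-\operatorname{diag}(z-\Phi_x(z))_{x\in\cC}\big\|\le1/L$.

\medskip\noindent
\textbf{Proof of Claim 2:} Expand both resolvents in Neumann series. For $i\le R-2$ the matrix $B^\top J^iB$ is diagonal with entries $b_x^\top J_x^ib_x$, because the centres are more than $R$ apart. The remaining terms of both series have total norm at most $CL(1-\e^2/16)^R\le1/L$. \qed

\medskip\noindent
\textbf{Claim 3:} Let $x\notin\fE$ and $z\in[L,2L]$.
\begin{enumerate}
\item[(i)] If $Q_x>L-R$, then $x\in\cC$ and $\Phi_x(z)=Q_x(1+m/z)+O(L^{-c_0/4})$.
\item[(ii)] If $x\in\cC$ and $Q_x\le L-R$, then $\Phi_x(z)<L$.
\end{enumerate}

\noindent\textbf{Proof of Claim 3:} First let $x\in\cC\setminus\fE$. No vertex within distance $2$ of $x$ is deleted, and $B_R(x)$ is a tree. Hence $(J_x^2)_{yy}=Q'_y$ for $y\in\partial x$, and
\[
\Phi_x(z)=\sum_{y\in\partial x}W_{xy}G_y,\qquad G_y=\lambda(\lambda-J_x)^{-1}_{yy}=\sum_{i\ge0}\frac{(J_x^{2i})_{yy}}{z^i}.
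\]
Since $(J_x^{2i+2})_{yy}\le8\e L\,(J_x^{2i})_{yy}$, we obtain
\begin{equation}\label{e:G}
G_y\le1+\frac{Q'_y}{(1-8\e)L},\qquad0\le G_y-1-\frac{Q'_y}z\le\frac{2(J_x^4)_{yy}}{z^2}.
\end{equation}

(i) We have $x\in\mathcal V$. If $x\notin\cC$, then by \eqref{e:isol} it shares an edge of squared weight above $(1-3\e)L$ with a centre. This is excluded by (E2), so $x\in\cC$. No neighbour $y$ of $x$ is loud, and therefore
\[
(J_x^4)_{yy}\le\sum_v(J_x)_{yv}^2\big((J_x^2)_{yy}+(J_x^2)_{vv}\big)\le2L^{1/2}.
\]
The second bound in \eqref{e:G} gives $\Phi_x(z)=Q_x+\beta_x/z+O(L^{-1/2})$. Since (E2) fails, $|\beta_x-mQ_x|\le L^{1-c_0/4}$, and (i) follows.

(ii) If $W_x^*\le\omega$, the first bound in \eqref{e:G} gives $\Phi_x(z)\le Q_x+\tilde\beta_x$. This is less than $L$ because (E1) fails.

Otherwise I.b holds and $W_{xy}>(1-\delta)L$ for some $y$. Then $T\le2\delta L$ by (B2). Schur's formula at $y$ yields
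\[
\Phi_x(z)=a_1+\frac{W_{xy}}{1-a_2/z},\qquad
a_1=\sum_{v\in\partial x\setminus\{y\}}W_{xv}G_v,\qquad a_2=\sum_{v\in\partial y\setminus\{x\}}W_{yv}\tilde G_v,
\]
where $\tilde G_v$ is defined like $G_v$ after the removal of $y$. Here $0\le a_2<z$, because $G_y>0$. The first bound in \eqref{e:G} applies to $G_v$ and to $\tilde G_v$ with $Q''_v$ in place of $Q'_y$. Hence $a_1+a_2\le T+\frac2L\sum_vT_vQ''_v$. If $\Phi_x(z)\ge L$, then
\[
W_{xy}\ge(L-a_1)(1-a_2/z)\ge L-a_1-a_2 .
\]
This would give (E3), a contradiction. \qed

\medskip\noindent
\textbf{Proof of Theorem~\ref{t:comp}:} Take $z=L+m$ and $0<\gamma\le c_0/5$. By Claim 2 and Weyl's inequality, the number of eigenvalues of $H^\circ$ above $\sqrt z$ lies between
\[
\#\{x\in\cC:\Phi_x(z)>z+1/L\}\quad\text{and}\quad\#\{x\in\cC:\Phi_x(z)\ge z-1/L\}.
\]
Note that $L(1+m/z)=z+O(1/L)$. By Claim 3, every $x\notin\fE$ with $Q_x>L+L^{-\gamma}$ belongs to the first set. Likewise, every $x\notin\fE$ in the second set has $Q_x>L-L^{-\gamma}$. By Cauchy interlacing, passing from $H^\circ$ to $H$ increases the number of eigenvalues above $\sqrt z$ by an amount between $0$ and $|\fB|\le|\fE|$.

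The asserted inequalities therefore hold with $Z=2|\fE|+n\mathbf 1_{\mathcal A^c}$. Lemma~\ref{l:rare} and the bound $1/n\le ne^{-2I}$ give the estimate for $\E Z$, after decreasing $\gamma$ if necessary. \qed

\subsection{Proof of the tail asymptotics (Theorem~\ref{t:tail})}\label{ss:tail}

(i) Take expectations in Theorem~\ref{t:comp}, divide by $n$, and let $n\to\infty$ with $L$ fixed. The law of $Q_x$ converges to that of $Q$ in total variation. The portmanteau theorem gives the upper bound for $\mu((\lambda,\infty))$ and the lower bound for $\mu([\lambda,\infty))$. Applying the latter at $L'>L$ and letting $L'\downarrow L$ gives the lower bound for $\mu((\lambda,\infty))$.

If $|w|=1$, then $Q=P$ and $m=d$. At the levels $L=k-t$ and $L=k+t$ the bounds give $\P(P\ge k)+O(r_L)$ and $\P(P\ge k+1)+O(r_L)$, respectively. Moreover, $I(k\pm t)=I(k)+O(\ln k)$, and $\P(P=k)\sim e^{-I(k)}/\sqrt{2\pi k}$ by Stirling's formula. Thus $r_L=o(\P(P=k))$, and subtraction yields \eqref{e:peaks}.

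(ii) Since $\theta L^{-\gamma}\to0$, Proposition~\ref{p:esscher} gives $\P(Q>L\pm L^{-\gamma})\sim\P(Q>L)\ge L^{-C}e^{-I}$. In particular $r_L=o(\P(Q>L))$. The assertion follows from (i), Theorem~\ref{t:comp} and \eqref{e:binom}. \qed

\subsection{Proof of the edge statistics and of localization (Theorem~\ref{t:edge})}\label{ss:edge}

By \eqref{e:Ln} we have $e^{I(L_n)}\le n\le L_n^Ce^{I(L_n)}$ for large $n$. We abbreviate ``with probability tending to one'' by w.h.p.

\medskip\noindent
\textbf{Claim 4:} The points $\theta_n(Q_x-L_n)$ converge in law, on every half-line $(u,\infty)$, to a Poisson process with intensity $e^{-v}dv$.

\medskip\noindent
\textbf{Proof of Claim 4:} By \eqref{e:chernoff}, we may discard the vertices with $W_x^*>L_n^{1-c_0}$. Fix $u_1,\dots,u_r$ and distinct vertices $y_1,\dots,y_r$. Consider the event that no $y_i$ is discarded and that $Q_{y_i}>L_n+u_i/\theta_n$ for all $i$. The row sums over the edges leaving $\{y_1,\dots,y_r\}$ are independent of each other and of the edges inside this set.

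The part of the event on which there is no inner edge has probability $(1+o(1))n^{-r}\prod_ie^{-u_i}$, by \eqref{e:binom}, \eqref{e:chernoff} and Proposition~\ref{p:esscher}. An inner edge occurs with probability $O(1/n)$. In that case each outer sum must still exceed $L_n-O(L_n^{1-c_0})$, which by \eqref{e:chernoff} has probability at most $n^{-1+o(1)}$. This part therefore has probability $o(n^{-r})$. All factorial moment measures thus converge to those of the Poisson process, which proves the claim. \qed

\medskip\noindent
\textbf{Proof of (i):} We apply Subsections~\ref{ss:exc} and~\ref{ss:comp} at the level $L=L_n-\sqrt{\ln L_n}$. Since $I'=\theta$, we have $I(L)\ge I(L_n)-C\ln^{3/2}L_n$. By Lemma~\ref{l:rare}, w.h.p.\ $\mathcal A$ holds and $\fE=\emptyset$, so that $H^\circ=H$. By Claim 4 and $\frac14\le\theta_n\le C\ln L_n$, w.h.p.
\begin{equation}\label{e:gaps}
|Q_{x_i}-L_n|\le\tfrac14\sqrt{\ln L_n},\qquad Q_{x_i}-Q_{x_{i+1}}\ge L_n^{-\gamma/2}\qquad(i\le j).
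\end{equation}
Let $|z-L_n|\le\frac12\sqrt{\ln L_n}$. By Claim 3, every $x$ with $Q_x>L-R$ lies in $\cC$ and satisfies
\begin{equation}\label{e:Phi}
\Phi_x(z)=Q_x+m+O(L^{-c_0/4}).
\end{equation}
All other $x\in\cC$ satisfy $\Phi_x(z)<L<z-1$. Now use Claim 2. For $z=Q_{x_j}+m-L_n^{-\gamma}$ the matrix $F(z)$ has at least $j$ negative eigenvalues, and for $z=Q_{x_j}+m+L_n^{-\gamma}$ it has at most $j-1$. Hence $|\lambda_j^2-Q_{x_j}-m|\le L_n^{-\gamma}$. Since $\theta_nL_n^{-\gamma}\to0$, the Poisson limit follows from Claim 4.

\medskip\noindent
\textbf{Proof of (ii):} Put $x=x_j$, $\lambda=\lambda_j$ and $z=\lambda^2$. Let $\chi$ be the restriction of $\psi_j$ to $\cC$. The eigenvalue equation says that $F(z)\chi=0$, and that $\psi_j=(\lambda-J)^{-1}B\chi$ outside $\cC$.

By (i), \eqref{e:gaps} and \eqref{e:Phi}, we have $|z-\Phi_y(z)|\ge\frac12L_n^{-\gamma/2}$ for all $y\in\cC\setminus\{x\}$. Claim 2 then gives $\|\chi-\chi(x)e_x\|\le CL^{\gamma/2-1}$. By Claim 1, $\|(\lambda-J)^{-1}\|\le CL^{-1/2}$. Consequently, in the Euclidean norm,
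\[
\psi_j=\chi(x)\big(e_x+(\lambda-J)^{-1}h_x\big)+O(L^{-1/2}).
\]
Furthermore $\|Jh_x\|^2=\beta_x\le CL$, so that
\[
(\lambda-J)^{-1}h_x=\frac{h_x}\lambda+\frac{(\lambda-J)^{-1}Jh_x}\lambda=\frac{h_x}{\|h_x\|}+O(L^{-1/2}).
\]
The normalization of $\psi_j$ gives $|\chi(x)|=2^{-1/2}+O(L^{-1/2})$, which proves (ii).

\medskip\noindent
\textbf{Proof of (iii):} Let $G$ be an event defined by a list of weights, and fix $u$. By \eqref{e:binom} and the definition of $\P_\theta$, the expected number of vertices $y$ that satisfy $G$ and $Q_y>L_n+u/\theta_n$ is at most
\[
2e^{-u}L_n^C\,\P_{\theta_n}(G)+o(1).
\]
Under $\P_{\theta_n}$ the number of jumps is Poisson with mean $k=k_{L_n}\ge cL_n^{1/3}$, and the jumps are i.i.d.\ with law $\nu_{\theta_n}$. Fix $t>0$. Let $G$ be the event that $|P/k-1|>t$, or that the average of $\phi(W_i/g)$ differs from its mean by more than $t$. The Poisson and Hoeffding tail bounds show that $\P_{\theta_n}(G)$ is exponentially small in $k$.

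By Claim 4, the vertex $x=x_j$ therefore w.h.p.\ does not satisfy $G$. This proves $\deg(x)/k\to1$, and it proves the second assertion with $W_{xy}/g$ in place of $2\deg(x)\psi_j(y)^2$. Finally, (ii) and the Cauchy--Schwarz inequality give
\[
\frac1{\deg(x)}\sum_{y\in\partial x}\Big|2\deg(x)\psi_j(y)^2-\frac{W_{xy}}g\Big|\le CL_n^{-1/2}+\Big|1-\frac{Q_x}{g\deg(x)}\Big|.
\]
The right-hand side tends to $0$ in probability, because $Q_x\sim L_n=gk$. \qed

\appendix
\section{The proof of the sufficient conditions}\label{a:suff}

\textbf{Proof of Lemma~\ref{l:suff}:} In both cases Hypothesis I.a is clear, with a smaller exponent if necessary.

(i) Put $b=\alpha/2$. After enlarging $s_0$ we may assume that $f$ is positive and locally bounded. Let $f^*(\theta)=\sup_{s\ge s_0}(\theta s-f(s))$, and let $s_\theta$ attain this supremum up to an error $1$. Then $s_\theta\to\infty$. Put $a_\theta=\theta s_\theta/f(s_\theta)$. By the uniform convergence theorem \cite[Theorem 1.5.2]{BGT},
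\[
\frac{\theta ts_\theta-f(ts_\theta)}{f(s_\theta)}=a_\theta t-t^b+o(1)
\]
locally uniformly in $t>0$. Near-maximality at $t=1$ forces $a_\theta\to b$. Hence $f^*(\theta)\sim(b-1)f(s_\theta)$, and integration over $[s_\theta,s_\theta+1]$ gives $\ln M(\theta)\ge(1-o(1))f^*(\theta)$.

The function $bt-t^b$ has its only maximum at $t=1$. For small $t$ we bound the exponent by $\theta ts_\theta$, and for large $t$ we use Potter's bounds \cite[Theorem 1.5.6]{BGT}. Since $\ln s_\theta=o(f(s_\theta))$, we obtain
\[
\int_{|s/s_\theta-1|>t}(1+s)\,\nu_\theta(ds)\to0\qquad\text{for every }t>0.
\]
Consequently $g\sim s_\theta$, $s/g\to1$ in $\nu_\theta$-probability, and $\ln M(\theta)\sim f^*(\theta)$. On $[s_0,\infty)$ the density of $\nu_\theta$ is at most $e^{f^*(\theta)}/M(\theta)=M(\theta)^{o(1)}$, which gives Hypothesis II. We also record that
\begin{equation}\label{e:tg}
\theta g\sim(1-2/\alpha)^{-1}\ln M(\theta).
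\end{equation}

(ii) Here $\ln M(\theta)\sim\theta s_+$ and $\nu_\theta\to\delta_{s_+}$ weakly. Near $s_+$ the density of $\nu_\theta$ is at most $Ce^{\theta s_+}/M(\theta)=M(\theta)^{o(1)}$. So Hypothesis II and \eqref{e:tg} hold again.

In both cases Lemma~\ref{l:theta} gives, at $L=L_n$, the relations $\ln M(\theta)\sim\ln L\sim\ln\ln n$ and $\ln n\sim\theta L=k_L\,\theta g$. Together with \eqref{e:tg} they yield the asymptotics of $k_{L_n}$. \qed

\end{document}
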